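\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\numberwithin{equation}{section}

\newcommand*{\defterm}[1]{\emph{#1}}
\newcommand*{\aA}{\mathcal{A}}
\newcommand*{\plac}{\mathsf{plac}}
\newcommand*{\ke}{\tilde{e}}
\newcommand*{\kf}{\tilde{f}}
\newcommand*{\dom}{\trianglelefteq}
\newcommand*{\Dir}{\mathcal{E}}
\newcommand*{\Ex}{\mathbb{E}}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Fac}{Fac}

\begin{document}

\title[Crystals and random rewriting]{Crystals and random rewriting: spectral gaps of crystal graphs and plactic classes}
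\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Kashiwara operators connect all Young tableaux of a given shape, and the Knuth relations connect all words with a given tableau. This paper proves quantitative versions of both facts. If $\lambda$ has $n$ cells and at most $r$ rows, then the $\mathfrak{gl}_N$ crystal graph of shape $\lambda$ has spectral gap at least $(n+N)^{-O(r^2\log N)}$, and every plactic class of shape $\lambda$ has spectral gap at least $n^{-O(r^2\log n)}$. Thus, in a plactic monoid of any finite rank, applying the defining relations at random produces an almost uniform representative of an element in quasi-polynomial time. Previously such a bound seems to have been known only in rank two, where the process is the Fredkin spin chain. The proof rests on a straightening procedure for factorizations of tableaux, which converges geometrically while losing almost no entropy.
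\end{abstract}

\maketitle

\section{Introduction}

A crystal graph \cite{kashiwara} records what remains of a representation of a quantum group at $q=0$. In type $A$ its vertices can be taken to be words, and identifying the words that occupy matching positions in isomorphic components yields the plactic monoid \cite[ch.~5]{lothaire}. Cain and Malheiro introduced a quasi-crystal graph that does the same for the hypoplactic monoid \cite{cm_hypo} and, with a stricter notion of isomorphism \cite{cm_trees}, for the sylvester \cite{hnt} and Baxter \cite{giraudo} monoids.

Each of these four monoids can therefore be described by a presentation, by an insertion algorithm, or by a crystal. The agreement of the descriptions rests on two connectivity theorems:
\begin{itemize}
\item[1.] \textit{Relations}: words with the same $\mathrm{P}$-symbol are connected by the defining relations.
\item[2.] \textit{Operators}: words with the same $\mathrm{Q}$-symbol are connected by the Kashiwara or quasi-Kashiwara operators.
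\end{itemize}
The graphs in question are in general exponentially large, and the usual proofs send every vertex through a single one, namely a normal form or a highest-weight word. They do not show whether the graphs are \emph{well} connected. A class might consist of two halves joined by an exponentially small fraction of its edges. Random rewriting would then, for an exponentially long time, conserve a quantity that the monoid does not see.

For the sylvester and Baxter monoids this cannot happen. A class of standard words is the set of linear extensions of a partial order, and the relations are the adjacent transpositions that stay in the class, so the theorems of Bubley--Dyer \cite{bd} and Wilson \cite{wilson} give polynomial mixing. Those theorems do not cover the plactic monoid or Kashiwara's original graph. They concern exchanges of consecutive entries of a standard tableau, and the Knuth relations induce only some of these exchanges on $\mathrm{Q}$-symbols \cite{haiman}.

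The closest earlier result comes from physics. On two letters, the Knuth relations are the moves of the Fredkin spin chain \cite{sk}. Movassagh \cite{movassagh}, building on Bravyi et al.\ \cite{bravyi}, proved that these moves have an inverse-polynomial spectral gap on Dyck words. That proof transports factors $21$, which are central in rank two. In rank three or more, a word representing a central element need not have any short central factor.

This paper treats every rank. Write $\tau$ for the reciprocal of the spectral gap of a graph, and let $\lambda$ have $n$ cells and at most $r$ rows. Theorems~\ref{thm:crystal} and~\ref{thm:knuth} show that the $\mathfrak{gl}_N$ crystal graph $B_N(\lambda)$ and any plactic class $K$ of shape $\lambda$ satisfy
\[
\tau(B_N(\lambda))\le (n+N)^{Cr^2\log N},\qquad \tau(K)\le n^{Cr^2\log n},
\]
where $C$ is an absolute constant. Nothing is assumed about the lengths of the rows or the content of the words. For fixed $r$ both bounds are quasi-polynomial, and the second is $e^{o(n)}$ whenever $r=o(\sqrt n/\log n)$. They fall short of a polynomial bound for all shapes, which remains open; in particular, Movassagh's bound is stronger for Dyck words.

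Section~\ref{sec:factorizations} views a crystal as a graph of factorizations of one element of a plactic monoid. Section~\ref{sec:straightening} contains the main new step, which straightens a factorization into three parts by altering two adjacent parts at a time. It is modelled on Birkhoff's curve shortening \cite{birkhoff}, with factorizations thought of as polygons in a building \cite{km}, but the proof uses only tableaux. Section~\ref{sec:crystalgap} combines it with the standard methods of canonical paths \cite{ds} and recursion on two overlapping blocks \cite{martinelli}. Section~\ref{sec:knuthgap} passes to plactic classes by contracting the quasi-crystals inside a crystal.

\section{Preliminaries and notation}

\subsection{Words and tableaux}

For background, see \cite{fulton} and \cite[ch.~5]{lothaire}. Let $\aA_r=\{1<\dots<r\}$. The monoid $\plac_r$ is the quotient of $\aA_r^*$ by the Knuth relations
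\[
acb=cab\quad(a\le b<c),\qquad bac=bca\quad(a<b\le c).
\]
Its elements are identified with Young tableaux over $\aA_r$. A \defterm{row} is a weakly increasing word, possibly empty, and a \defterm{column} is a strictly decreasing word. A tableau is the product of its columns from left to right. The shape and weight of $S\in\plac_r$ are regarded as vectors $\sh S,\wt S\in\mathbb{Z}^r$.

For $x\in\mathbb{R}^r$, put $\sigma_j(x)=x_1+\dots+x_j$ and $m_h(x)=x_h-x_{h+1}$, where $x_{r+1}=0$. Thus a partition $\mu$ has $m_h(\mu)$ columns of height $h$. Write $x\dom y$ if $\sigma_j(x)\le\sigma_j(y)$ for all $j$, with equality for $j=r$. Let $H_\mu$ be the unique tableau whose shape and weight are both $\mu$. The following facts are standard.

\begin{itemize}
\item[P1] One has $\wt S\dom\sh S$ and, by Greene's theorem, $\sh(ST)\dom\sh S+\sh T$. In particular, $H_\mu H_\nu=H_{\mu+\nu}$.
\item[P2] The number of rows of a tableau is the length of a longest strictly decreasing subsequence of any word representing it. Deleting all letters greater than $j$ induces a homomorphism $\plac_r\to\plac_j$.
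\item[P3] The Kashiwara operators $\ke_i,\kf_i$ are mutually inverse partial maps on words. They descend to $\plac_r$ and preserve shape. When an operator is applied to a word, each factor of the word is either unchanged or has the same operator applied to it. Which of $u$ and $v$ is changed in $uv$ depends only on their classes in $\plac_r$.
\item[P4] Some sequence of operators $\ke_i$ takes $S$ to the highest-weight element $H_{\sh S}$. If $ST$ is highest-weight, then so is $T$.
\item[P5] Reversing words and replacing each $i$ by $r+1-i$ induces an anti-automorphism of $\plac_r$ that preserves shape.
\end{itemize}
The convention in P4 is that of \cite{cm_trees}. By P1, the following are non-negative integers, and they vanish for $j=r$:
\[
\delta_j(S)=\sigma_j(\sh S-\wt S),\qquad
\Delta_j(S,T)=\sigma_j\bigl(\sh S+\sh T-\sh(ST)\bigr).
\]

The crystal graph $B_N(\lambda)$ has as vertices the tableaux of shape $\lambda$ over $\aA_N$, with an edge labelled $i$ between $T$ and $\kf_i(T)$. A plactic class of words is regarded as a graph in which two words are adjacent if they differ by one application of a Knuth relation.

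\subsection{Relaxation times}

For a real function $g$ on the vertex set $V$ of a finite connected graph $\Gamma$, let
\[
\Dir(g)=\frac1{|V|}\sum_{\text{edges }\{u,v\}}\bigl(g(u)-g(v)\bigr)^2 .
\]
Expectations and variances refer to the uniform measure on $V$. The \defterm{relaxation time} $\tau(\Gamma)$ is the least $\tau\ge0$ such that $\Var g\le\tau\Dir(g)$ for all $g$. If $|V|>1$, it is the reciprocal of the least positive eigenvalue of the Laplacian of $\Gamma$. Applying the Cauchy--Schwarz inequality along a path between each pair of vertices gives
\begin{equation}\label{eq:trivial}
\tau(\Gamma)\le|V|^2 .
\end{equation}
All logarithms are natural.

\section{Crystals as graphs of factorizations}
\label{sec:factorizations}

\subsection{Factorizations into rows}

For $S\in\plac_r$, let $\Fac_N(S)$ be the set of tuples $R=(R_1,\dots,R_N)$ of rows over $\aA_r$ whose product is $S$. Join $R$ to $R'$ by an edge labelled $i$ if they agree outside positions $i$ and $i+1$, the products $R_iR_{i+1}$ and $R'_iR'_{i+1}$ are equal in $\plac_r$, and $|R'_i|=|R_i|-1$. The next result is the known double crystal structure on matrices of non-negative integers \cite{lascoux,vanleeuwen}.

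\begin{proposition}\label{prop:double}
If $\sh S$ has at most $N$ rows, then taking the Robinson--Schensted--Knuth recording tableau is an isomorphism from $\Fac_N(S)$ to $B_N(\sh S)$.
\end{proposition}

\begin{proof}
The map is a bijection by the Robinson--Schensted--Knuth correspondence. By the symmetry of that correspondence, the recording tableau of $R$ is represented by the word that lists, for $a=1,\dots,r$ in turn, the indices of the rows containing $a$, in increasing order and with multiplicity. Applying $\kf_i$ to this word moves one letter from $R_i$ to $R_{i+1}$, by a rule depending only on those two rows.

Kashiwara operators preserve recording tableaux \cite[Theorem~5.5.1]{lothaire}. Applied to the pair $(R_i,R_{i+1})$ alone, this shows that the move preserves the product $R_iR_{i+1}$. Conversely, the factorizations of that product into two rows correspond to the vertices of some $B_2(\mu)$. This graph is a single $\kf_1$-string whose vertices have distinct weights, so every edge of $\Fac_N(S)$ arises from some $\kf_i$.
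\end{proof}

Thus a crystal of arbitrarily large rank $N$ can be studied inside the monoid $\plac_r$, where $r$ is the number of rows of its shape.

\subsection{Counting factorizations}

Fix an integer $m\ge r$. For $t\ge0$ and $x\in[0,\infty)^r$, define
\[
\varphi(t)=\sum_{k=1}^{m-1}\log\Bigl(1+\frac tk\Bigr),\qquad
\Phi(x)=\sum_{i=1}^r\varphi(x_i).
\]

\begin{lemma}\label{lem:count}
Let $S\in\plac_r$ have shape $\mu$ and at most $n$ cells, and let $M\in\{m,m+1\}$. Then
\[
(n+1)^{-r^2}e^{\Phi(\mu)}\le|\Fac_M(S)|\le(n+1)^{r}e^{\Phi(\mu)}.
\]
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:double}, $|\Fac_M(S)|=|B_M(\mu)|$. The $i$-th row of a tableau in $B_M(\mu)$ can be chosen in at most $\prod_{k=1}^{M-1}(1+\mu_i/k)$ ways, which gives the upper bound. Weyl's dimension formula gives
\[
|B_M(\mu)|\ge|B_m(\mu)|=\prod_{1\le i<j\le m}\Bigl(1+\frac{\mu_i-\mu_j}{j-i}\Bigr)
\ge\prod_{i=1}^r\prod_{j=r+1}^m\Bigl(1+\frac{\mu_i}{j-i}\Bigr).
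\]
For each $i$, the inner product is $e^{\varphi(\mu_i)}$ with $r-1$ factors omitted, and each omitted factor is at most $n+1$.
\end{proof}

\begin{lemma}\label{lem:phi}
The function $\Phi$ is concave, and its partial derivatives lie in $[0,1+\log m]$. If $x,y\in[0,\infty)^r$, the vector $x$ is weakly decreasing, and $x\dom y$, then $\Phi(x)\ge\Phi(y)$.
\end{lemma}

\begin{proof}
The first assertion follows from $\varphi'(t)=\sum_{k=1}^{m-1}1/(k+t)$. For the second, concavity and summation by parts give
\[
\Phi(y)-\Phi(x)\le\sum_i\varphi'(x_i)(y_i-x_i)
=\sum_{j<r}\bigl(\varphi'(x_j)-\varphi'(x_{j+1})\bigr)\sigma_j(y-x)\le0.\qedhere
\]
\end{proof}

\section{Straightening factorizations}
\label{sec:straightening}

\subsection{Splitting a tableau}

The exchange of columns in the next lemma is the one that Lascoux and Sch\"utzenberger use to define keys \cite{keys}; see also \cite[\S~A.5]{fulton}.

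\begin{lemma}\label{lem:exchange}
Let $c$ and $d$ be columns with $|c|>|d|$ and $\sh(cd)=\sh c+\sh d$. Then $cd=d'c'$ in $\plac_r$ for some columns with $|d'|=|d|$ and $|c'|=|c|$, and $\delta_j(d')\le\delta_j(d)$ for all $j$.
\end{lemma}

\begin{proof}
By P4 and P1, some sequence of raising operators takes $cd$ to $H_{\sh d}H_{\sh c}$. Undoing the sequence and using P3 produces $d'$ and $c'$.

Let $n_j(u)$ be the number of letters of $u$ that are at most $j$. Consider a strictly decreasing subsequence of $cd$ with all letters at most $j$. It can be extended on the left by all the letters of $c$ that exceed $j$. The result has length at most $|c|$ by P2, so the original subsequence has length at most $n_j(c)$. By P2 again, the same bound holds for such subsequences of $d'c'$. Hence $n_j(c')\le n_j(c)$, and so $n_j(d')\ge n_j(d)$. Since $d$ and $d'$ have the same shape, this is the required inequality.
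\end{proof}

For a partition $\nu$, let $\nu^\flat$ be the partition with $m_h(\nu^\flat)=\lfloor m_h(\nu)/2\rfloor$ for all $h$. Note that
\begin{equation}\label{eq:round}
\nu/2-\nu^\flat\text{ has non-negative entries, whose sum is at most }r^2 .
\end{equation}

\begin{lemma}\label{lem:split}
Every $S\in\plac_r$ of shape $\nu$ has a factorization $S=XY$ with $\sh X=\nu^\flat$, $\sh Y=\nu-\nu^\flat$, and $\delta_j(X)\le\frac12\delta_j(S)$ for all $j$.
\end{lemma}

\begin{proof}
Write $S$ as the product of its columns. For each $h$, mark the leftmost $\lfloor m_h(\nu)/2\rfloor$ columns of height $h$. Since the rows of $S$ weakly increase, $\delta_j$ weakly increases from left to right among columns of the same height. So the sum of $\delta_j$ over the marked columns is at most $\frac12\delta_j(S)$.

Suppose that a sequence of columns has product $S$ and that their shapes add up to $\nu$. Then P1 forces the shape of any consecutive subproduct to be the sum of the shapes of its columns. Lemma~\ref{lem:exchange} therefore applies to any adjacent pair whose left member is taller, and it yields another such sequence.

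Every unmarked column to the left of a marked column is strictly taller than it. So repeated exchanges bring all the marked columns to the front, without increasing the value of $\delta_j$ on any of them. Let $X$ be their product and $Y$ the product of the other columns. Both $\sh X$ and $\wt X$ are the sums of the corresponding vectors for the marked columns, and hence so is $\delta_j(X)$.
\end{proof}

For example, in $S=(21)(31)(1)(3)$ the first and third columns are marked. The exchange $(31)(1)=(1)(31)$ gives $X=211$ and $Y=313$.

\begin{proposition}\label{prop:halve}
Let $S,Z\in\plac_r$ and $\nu=\sh S$. There is a factorization $S=XY$ with $\sh X=\nu^\flat$, $\sh Y=\nu-\nu^\flat$, and
\[
\Delta_j(X,YZ)\le\tfrac12\Delta_j(S,Z)\qquad\text{for all }j.
\]
\end{proposition}

\begin{proof}
Suppose first that $SZ$ is highest-weight, and take $X$ and $Y$ from Lemma~\ref{lem:split}. By P4, each of $Z$, $YZ$, and $XYZ$ has shape equal to its weight. Hence $\Delta_j(S,Z)=\delta_j(S)$ and $\Delta_j(X,YZ)=\delta_j(X)$, and the result follows.

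In general, raise $SZ$ to a highest-weight element. By P3, this takes the pair $(S,Z)$ to a pair $(S_0,Z_0)$. Factorize $S_0=X_0Y_0$ as above, and apply the inverse sequence of operators to the triple $(X_0,Y_0,Z_0)$. By P3, the result is a triple $(X,Y,Z)$ with $XY=S$, and the shapes of all consecutive subproducts are unchanged. The statement involves only these shapes.
\end{proof}

\subsection{Paths that do not lose entropy}

Fix a partition $\lambda$ with at most $r$ rows. In what follows, a \defterm{triple} is a tuple $t=(X,Y,Z)$ of elements of $\plac_r$ with $XYZ=H_\lambda$. Two triples are \defterm{left-adjacent} if they have the same $XY$ and $Z$, and \defterm{right-adjacent} if they have the same $X$ and $YZ$. A \defterm{path} is a sequence of triples in which consecutive terms are adjacent in one of these senses. Put
\[
\Phi_0=\Phi(\lambda/3),\qquad \varepsilon=r^2(1+\log m),
\]
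and define the \defterm{deficiency} of $t$ by
\[
D(t)=3\Phi_0-\Phi(\sh X)-\Phi(\sh Y)-\Phi(\sh Z).
\]
By Lemma~\ref{lem:count}, the deficiency measures how few factorizations into rows refine $t$.

\begin{proposition}\label{prop:path}
There is a triple $t_*$ such that every triple $t$ is joined to $t_*$ by a path on which $D\le D(t)+5\varepsilon$.
\end{proposition}

\begin{proof}
For $t=(X,Y,Z)$, define
\begin{align*}
D_L(t)&=3\Phi_0-2\Phi\bigl(\tfrac12\sh(XY)\bigr)-\Phi(\sh Z),\\
D_R(t)&=3\Phi_0-\Phi(\sh X)-2\Phi\bigl(\tfrac12\sh(YZ)\bigr).
\end{align*}
By P1 and Lemma~\ref{lem:phi}, $D_L(t)\le D(t)$ and $D(t)\ge0$.

\textit{One step.} Let $\nu=\sh(XY)$ and $\gamma=\sh Z$. Proposition~\ref{prop:halve}, applied to $XY$ and $Z$, gives a left-adjacent triple $t'=(X',Y',Z)$. Call this a \defterm{left step}. The shapes of $X'$ and $Y'$ are $\nu/2-\eta$ and $\nu/2+\eta$, where $\eta=\nu/2-\nu^\flat$. By \eqref{eq:round} and Lemma~\ref{lem:phi},
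\[
\Phi(\sh X')\ge\Phi(\nu/2)-\varepsilon,\qquad \Phi(\sh Y')\ge\Phi(\nu/2).
\]
Let $\kappa=\sh(Y'Z)$. The inequality in Proposition~\ref{prop:halve} reads
\[
\sigma_j(\nu/2-\eta+\kappa-\lambda)\le\tfrac12\sigma_j(\nu+\gamma-\lambda),
\]
with both sides zero for $j=r$. That is, $\kappa\dom(\lambda+\gamma)/2+\eta$. By Lemma~\ref{lem:phi},
\[
\Phi(\kappa/2)\ge\Phi\Bigl(\frac{\lambda+\gamma}4+\frac\eta2\Bigr)
\ge\Phi\Bigl(\frac34\cdot\frac\lambda3+\frac14\gamma\Bigr)
\ge\frac34\Phi_0+\frac14\Phi(\gamma).
\]
Combining these estimates gives
\begin{equation}\label{eq:step}
D(t')\le D_L(t)+\varepsilon,\qquad D_R(t')\le\tfrac12D_L(t)+\varepsilon .
\end{equation}
By P5, Proposition~\ref{prop:halve} has a mirror image. This defines a \defterm{right step}, which satisfies \eqref{eq:step} with $L$ and $R$ interchanged.

\textit{Alternating steps.} Starting from $t_0=t$, take left and right steps alternately, obtaining $t_1,t_2,\ldots$. Let $x_k$ be $D_L(t_k)$ for even $k$ and $D_R(t_k)$ for odd $k$. Then $x_0\le D(t)$ and $x_{k+1}\le x_k/2+\varepsilon$. Since $D(t)\ge0$, induction gives $x_k\le D(t)+2\varepsilon$. Hence
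\[
D(t_k)\le D(t)+3\varepsilon\qquad\text{for all }k.
\]

Write $t_k=(X_k,Y_k,Z_k)$. Fix $j$, and let $y_k$ be $\Delta_j(X_kY_k,Z_k)$ for even $k$ and $\Delta_j(X_k,Y_kZ_k)$ for odd $k$. These are non-negative integers with $y_{k+1}\le y_k/2$, so they are eventually zero. Each step splits a product into two factors whose shapes add up to its shape, and therefore
\[
\sigma_j(\sh X_{k+1}+\sh Y_{k+1}+\sh Z_{k+1}-\lambda)=y_k .
\]
Thus the process reaches a triple $s$ whose three shapes $\alpha,\beta,\gamma$ add up to $\lambda$. Its three weights also add up to $\lambda$, so P1 forces $s=(H_\alpha,H_\beta,H_\gamma)$.

\textit{Joining $s$ to a fixed triple.} For $\theta\in[0,1]$, let $\alpha_\theta=(1-\theta)\alpha+\theta\lambda/3$, and define $\beta_\theta$ and $\gamma_\theta$ similarly. Suppose that $\alpha'$ and $\gamma'$ are partitions such that
\[
0\le m_h(\alpha_\theta-\alpha')\le1,\qquad 0\le m_h(\gamma_\theta-\gamma')\le1\qquad\text{for all }h.
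\]
Then $\beta'=\lambda-\alpha'-\gamma'$ satisfies $m_h(\beta')\ge m_h(\beta_\theta)\ge0$. So $\beta'$ is a partition, and $(H_{\alpha'},H_{\beta'},H_{\gamma'})$ is a triple. Say that this triple is \defterm{near} $\theta$. Rounding down shows that some triple is near each $\theta$.

The vectors $\alpha_\theta-\alpha'$ and $\gamma_\theta-\gamma'$ are non-negative with sum of entries at most $r^2$ each, and $\beta'-\beta_\theta$ is non-negative. By Lemma~\ref{lem:phi}, a triple near $\theta$ therefore has deficiency at most
\[
(1-\theta)D(s)+2\varepsilon\le D(t)+5\varepsilon .
\]
Any two triples near the same $\theta$ are joined by a path of triples near $\theta$: change $\alpha'$ by a left adjacency, and then $\gamma'$ by a right adjacency.

For each triple, the set of $\theta$ that it is near is closed. These finitely many sets cover the connected space $[0,1]$. Hence $s$, which is near $0$, is joined to any triple near $1$ by a path of triples each near some $\theta$. Being near $1$ depends only on $\lambda$, so any fixed triple near $1$ serves as $t_*$.
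\end{proof}

\section{The spectral gap of a crystal graph}
\label{sec:crystalgap}

\subsection{Two overlapping blocks}

Let $\lambda$ have at most $r$ rows and at most $n$ cells. Let $N\ge3r$ and take $m=\lfloor N/3\rfloor$. Divide $\{1,\dots,N\}$ into three consecutive intervals, each of length $m$ or $m+1$. An element of $\Fac_N(H_\lambda)$ is thereby divided into three tuples of rows $\mathbf{x},\mathbf{y},\mathbf{z}$, whose products form a triple $t=(X,Y,Z)$. For a function $g$ on $\Fac_N(H_\lambda)$, let
\[
v_L=\Ex\Var(g\mid XY,\mathbf{z}),\qquad v_R=\Ex\Var(g\mid\mathbf{x},YZ).
\]

\begin{proposition}\label{prop:twoblock}
With this notation,
\[
\Var g\le3(n+1)^{15r^2}(eN)^{5r^2}(v_L+v_R).
\]
\end{proposition}

\begin{proof}
Let $\pi(t)$ be the probability of the triple $t$, and let $\bar g(t)=\Ex(g\mid t)$. Then $\Var g=\Ex\Var(g\mid t)+\Var\bar g$.

Given $t$, the variables $(\mathbf{x},\mathbf{y})$ and $\mathbf{z}$ are independent. Variance is subadditive over independent coordinates, and conditioning on less information cannot decrease an expected conditional variance. Hence
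\begin{equation}\label{eq:inner}
\Ex\Var(g\mid t)\le\Ex\Var(g\mid t,\mathbf{z})+\Ex\Var(g\mid t,\mathbf{x},\mathbf{y})\le v_L+v_R .
\end{equation}

Given only $XY$ and $Z$, the variables $(\mathbf{x},\mathbf{y})$ and $\mathbf{z}$ are again independent. The function $\bar g$ is obtained by averaging $g$ over $\mathbf{z}$ and then taking a conditional expectation in $(\mathbf{x},\mathbf{y})$. So $\Ex\Var(\bar g\mid XY,Z)\le v_L$ by Jensen's inequality. Similarly, $\Ex\Var(\bar g\mid X,YZ)\le v_R$. Keeping just two terms of the relevant sum shows that, for adjacent triples $s$ and $s'$,
\begin{equation}\label{eq:edge}
\min\{\pi(s),\pi(s')\}\bigl(\bar g(s)-\bar g(s')\bigr)^2\le2(v_L+v_R).
\end{equation}

A tableau over $\aA_r$ is determined by the number of copies of each letter in each row. So the number $M$ of triples is at most $(n+1)^{3r^2}$. Join $t$ to $t_*$ as in Proposition~\ref{prop:path}. After loops are erased, the path has fewer than $M$ steps. The probability of a triple is proportional to the product of the numbers of factorizations of its three parts. By Lemma~\ref{lem:count}, every $s$ on the path thus satisfies
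\[
\frac{\pi(t)}{\pi(s)}\le(n+1)^{3r^2+3r}e^{D(s)-D(t)}\le(n+1)^{6r^2}(eN)^{5r^2}.
\]
Call the last quantity $L$. By \eqref{eq:edge} and the triangle inequality,
\[
\pi(t)\bigl(\bar g(t)-\bar g(t_*)\bigr)^2\le2M^2L(v_L+v_R).
\]
Summing over $t$ gives $\Var\bar g\le2M^3L(v_L+v_R)$. Adding \eqref{eq:inner} completes the proof.
\end{proof}

\subsection{Induction on the rank}

\begin{theorem}\label{thm:crystal}
There is an absolute constant $C$ with the following property. If $N\ge2$, $1\le r\le N$, and $\lambda$ is a partition of $n$ with at most $r$ rows, then
\[
\tau(B_N(\lambda))\le(n+N)^{Cr^2\log N}.
\]
\end{theorem}

\begin{proof}
Fix $r$ and $n$. Let $T(N)$ be the maximum of $\tau(B_N(\mu))$ over partitions $\mu$ with at most $\min\{r,N\}$ rows and at most $n$ cells. If $N<3r$, each such graph has at most $(n+1)^{rN}$ vertices, and so $T(N)\le(n+1)^{6r^2}$ by \eqref{eq:trivial}.

Suppose $N\ge3r$, and identify $B_N(\mu)$ with $\Fac_N(H_\mu)$ by Proposition~\ref{prop:double}. Let $N_L$ be the total length of the first two intervals, and $N_R$ that of the last two. Both are at most $N-\lfloor N/3\rfloor\le4N/5$.

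The elements with given $XY$ and $\mathbf{z}$, together with the edges labelled $1,\dots,N_L-1$, form a copy of $\Fac_{N_L}(XY)\cong B_{N_L}(\sh(XY))$. These copies partition the vertex set. Applying the definition of relaxation time to each and averaging gives $v_L\le T(N_L)\Dir(g)$. Similarly, $v_R\le T(N_R)\Dir(g)$. By Proposition~\ref{prop:twoblock},
\[
T(N)\le6(n+1)^{15r^2}(eN)^{5r^2}\max_{N'\le4N/5}T(N').
\]
At most $5\log N$ applications of this inequality reach the case $N<3r$. Hence
\[
T(N)\le(n+1)^{6r^2}\Bigl(6(n+1)^{15r^2}(eN)^{5r^2}\Bigr)^{5\log N},
\]
and the result follows.
\end{proof}

Taking $g$ to be the indicator function of a set gives an isoperimetric inequality.

\begin{corollary}
In the setting of Theorem~\ref{thm:crystal}, let $U$ contain at most half of the vertices of $B_N(\lambda)$. Then at least $\frac12(n+N)^{-Cr^2\log N}|U|$ edges leave $U$.
\end{corollary}

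\section{The spectral gap of a plactic class}
\label{sec:knuthgap}

\subsection{Contracting quasi-crystals}

Concatenating the rows maps $\Fac_N(S)$ into the plactic class of $S$. Under Proposition~\ref{prop:double}, each non-empty fibre is the set of tableaux with a given standardization, and so is a component of the quasi-crystal graph in the sense of \cite{cm_hypo,cm_trees}. The graph obtained by contracting these components is the crystal skeleton of Maas-Gari\'epy \cite{mg}. For large $N$ the fibres have almost equal sizes, and this allows the spectral gap to be transferred.

\begin{theorem}\label{thm:knuth}
There is an absolute constant $C$ with the following property. If $K$ is a plactic class of words of length $n\ge2$ whose shape has at most $r$ rows or at most $r$ columns, then
\[
\tau(K)\le n^{Cr^2\log n}.
\]
In particular, this holds for every plactic class of words of length $n$ over $\aA_r$.
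\end{theorem}

\begin{proof}
By P3, a Kashiwara operator that is defined on a class maps it bijectively to another class. Two words that differ by replacing a factor of length three with an equivalent one are sent to two words with the same property. So, by P4, the graph $K$ depends up to isomorphism only on its shape $\lambda$. Reversal of standard words preserves Knuth relations and transposes shapes. It therefore suffices to take $K$ to be the class of $H_\lambda\in\plac_r$.

Let $N=8n^2$, let $\Omega=\Fac_N(H_\lambda)$, and let $\rho:\Omega\to K$ be concatenation. Encode an element of $\rho^{-1}(w)$ by listing, for each letter of $w$, the index of the row containing it. This is a weakly increasing sequence of length $n$ in $\{1,\dots,N\}$, and every strictly increasing sequence occurs. Write $b_k=\binom{N+k-1}{k}$ for the number of weakly increasing sequences of length $k$. Since
\[
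b_n\Big/\binom Nn=\prod_{k=0}^{n-1}\frac{N+k}{N-k}\le\exp\Bigl(\frac{n^2}{N-n}\Bigr)<2,
\]
every fibre has between $b_n/2$ and $b_n$ elements. Hence, for any function $g$ on $K$,
\begin{equation}\label{eq:varcompare}
\Var g\le2\Var(g\circ\rho).
\end{equation}

Consider an edge labelled $i$ from $R$ to $R'$ in $\Omega$, with $|R'_i|=|R_i|-1$. Let $w=\rho(R)$ and $w'=\rho(R')$. Let $W$ be the interval of positions of $w$ occupied by $R_iR_{i+1}$, and let $\ell=|W|$. If $\ell\le2$, then $w=w'$, so assume $\ell\ge3$.

Let $K(w,W)$ be the set of words obtained from $w$ by applying Knuth relations inside $W$. It contains $w'$. The product $R_iR_{i+1}$ has at most two rows by P2, and there are at most $2^\ell$ standard tableaux of its shape. So $|K(w,W)|\le2^\ell$, and
\[
\bigl(g(w)-g(w')\bigr)^2\le2^\ell\sum_{\text{edges }\{u,v\}\text{ in }K(w,W)}\bigl(g(u)-g(v)\bigr)^2 .
\]

Given $w$ and $W$, the pair $(R,i)$ is determined by $|R_i|$ together with the sequence obtained from the code of $R$ by replacing the entries in $W$ with a single entry $i$. Since $b_{k-1}/b_k=k/(N+k-1)\le1/8$ for $1\le k\le n$, the number of such pairs is at most
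\[
(\ell+1)b_{n-\ell+1}\le(\ell+1)8^{1-\ell}b_n .
\]
A given edge $\{u,v\}$ of $K$ lies in $K(w,W)$ for at most $\ell$ intervals $W$ of length $\ell$, and for at most $2^\ell$ words $w$ for each $W$. Since $|\Omega|\ge b_n|K|/2$, it follows that
\[
\Dir(g\circ\rho)\le2\sum_{\ell\ge3}\ell(\ell+1)4^\ell8^{1-\ell}\,\Dir(g)\le128\,\Dir(g).
\]
Together with \eqref{eq:varcompare}, this gives $\tau(K)\le256\,\tau(B_{8n^2}(\lambda))$. One may assume $r\le n$, so Theorem~\ref{thm:crystal} applies and completes the proof.
\end{proof}

\subsection{Random rewriting}

Consider the following operation on a word of length $n\ge3$. Choose one of its $n-2$ factors of length three uniformly at random. If that factor is one side of a Knuth relation, replace it by the other side with probability $1/2$.

\begin{corollary}\label{corol:mixing}
There is an absolute constant $C$ with the following property. Let $w\in\aA_r^*$ have length $n\ge3$, and let $0<\zeta<1/2$. After $n^{Cr^2\log n}\log(1/\zeta)$ or more such operations, the distribution of the resulting word is within total variation distance $\zeta$ of the uniform distribution on the plactic class of $w$.
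\end{corollary}

\begin{proof}
The chain on the class $K$ of $w$ is symmetric and lazy, and each edge has transition probability at least $1/(2n)$. So its spectral gap is at least $1/(2n\tau(K))$. By the standard bound for reversible chains \cite[ch.~12]{lp}, $\lceil2n\tau(K)\log(|K|/\zeta)\rceil$ steps suffice. Now use $|K|\le n!$ and Theorem~\ref{thm:knuth}.
\end{proof}

\section{Perspectives}

\subsection{Spin chains}

Identify the words of length $n$ over $\aA_r$ with an orthonormal basis of $(\mathbb{C}^r)^{\otimes n}$. Sum the projections onto the vectors $u-v$, over all Knuth relations $u=v$ and all sets of three consecutive sites. For $r=2$ this is the bulk Hamiltonian of the Fredkin chain. For any $r$, its kernel has a basis consisting of the sums of the plactic classes, and its quadratic form is at least half that of their Laplacians. By Theorem~\ref{thm:knuth}, the gap above the ground space is at least $n^{-O(r^2\log n)}$.

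\subsection{Speculations}

It seems plausible that $\tau(B_N(\lambda))$ is bounded by a fixed polynomial in $n+N$ for every shape. The argument above loses in two places. First, the straightening paths prescribe shapes exactly, and the polynomial cost of doing so is paid again at each of the $O(\log N)$ scales. Second, Lemma~\ref{lem:count} ignores the interaction between rows, which ceases to be an error term when $r$ is of order $\sqrt n$.

That range includes the staircase shapes. There, by the Edelman--Greene correspondence \cite{eg}, a polynomial bound would show that Coxeter--Knuth moves mix rapidly on the reduced words of the longest permutation.

\begin{thebibliography}{99}

\bibitem{birkhoff} G.~D. Birkhoff. Dynamical systems with two degrees of freedom. \emph{Trans. Amer. Math. Soc.} 18 (1917).

\bibitem{bravyi} S.~Bravyi, L.~Caha, R.~Movassagh, D.~Nagaj, and P.~W. Shor. Criticality without frustration for quantum spin-1 chains. \emph{Phys. Rev. Lett.} 109 (2012).

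\bibitem{bd} R.~Bubley and M.~Dyer. Faster random generation of linear extensions. \emph{Discrete Math.} 201 (1999).

\bibitem{cm_hypo} A.~J. Cain and A.~Malheiro. Crystallizing the hypoplactic monoid: from quasi-Kashiwara operators to the Robinson--Schensted--Knuth-type correspondence for quasi-ribbon tableaux. \emph{J. Algebraic Combin.} 45 (2017).

\bibitem{cm_trees} A.~J. Cain and A.~Malheiro. Crystals and trees: quasi-Kashiwara operators, monoids of binary trees, and Robinson--Schensted-type correspondences. \emph{J. Algebra} 502 (2018).

\bibitem{ds} P.~Diaconis and D.~Stroock. Geometric bounds for eigenvalues of Markov chains. \emph{Ann. Appl. Probab.} 1 (1991).

\bibitem{eg} P.~Edelman and C.~Greene. Balanced tableaux. \emph{Adv. Math.} 63 (1987).

\bibitem{fulton} W.~Fulton. \emph{Young Tableaux}. Cambridge University Press, 1997.

\bibitem{giraudo} S.~Giraudo. Algebraic and combinatorial structures on pairs of twin binary trees. \emph{J. Algebra} 360 (2012).

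\bibitem{haiman} M.~D. Haiman. Dual equivalence with applications, including a conjecture of Proctor. \emph{Discrete Math.} 99 (1992).

\bibitem{hnt} F.~Hivert, J.-C. Novelli, and J.-Y. Thibon. The algebra of binary search trees. \emph{Theoret. Comput. Sci.} 339 (2005).

\bibitem{km} M.~Kapovich and J.~J. Millson. A path model for geodesics in Euclidean buildings and its applications to representation theory. \emph{Groups Geom. Dyn.} 2 (2008).

\bibitem{kashiwara} M.~Kashiwara. On crystal bases of the $q$-analogue of universal enveloping algebras. \emph{Duke Math. J.} 63 (1991).

\bibitem{lascoux} A.~Lascoux. Double crystal graphs. In \emph{Studies in Memory of Issai Schur}. Birkh\"auser, 2003.

\bibitem{keys} A.~Lascoux and M.-P. Sch\"utzenberger. Keys \& standard bases. In \emph{Invariant Theory and Tableaux}. Springer, 1990.

\bibitem{vanleeuwen} M.~A.~A. van Leeuwen. Double crystals of binary and integral matrices. \emph{Electron. J. Combin.} 13 (2006).

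\bibitem{lp} D.~A. Levin and Y.~Peres. \emph{Markov Chains and Mixing Times}. Second edition, American Mathematical Society, 2017.

\bibitem{lothaire} M.~Lothaire. \emph{Algebraic Combinatorics on Words}. Cambridge University Press, 2002.

\bibitem{mg} F.~Maas-Gari\'epy. Quasicrystal structure of fundamental quasisymmetric functions, and skeleton of crystals. Preprint, 2023.

\bibitem{martinelli} F.~Martinelli. Lectures on Glauber dynamics for discrete spin models. In \emph{Lectures on Probability Theory and Statistics}, Lecture Notes in Math. 1717. Springer, 1999.

\bibitem{movassagh} R.~Movassagh. The gap of Fredkin quantum spin chain is polynomially small. arXiv:1609.09160.

\bibitem{sk} O.~Salberger and V.~Korepin. Entangled spin chain. \emph{Rev. Math. Phys.} 29 (2017).

\bibitem{wilson} D.~B. Wilson. Mixing times of lozenge tiling and card shuffling Markov chains. \emph{Ann. Appl. Probab.} 14 (2004).

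\end{thebibliography}

\end{document}
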